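\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title{The Exact Price of Anarchy of Simultaneous All-Pay Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the price of anarchy of simultaneous all-pay auctions with fractionally subadditive bidders. It equals a constant $\Gamma\approx 1.8003$, given by an explicit system of four equations. For mixed Nash equilibria, the best previous bounds were $e/(e-1)\approx1.58$ from below and $1.82$ from above. Our upper bound also holds for Bayesian Nash equilibria with independent valuations, where the previous bound was $2$. The matching lower bound uses exact mixed Nash equilibria under complete information. Both bounds hold for every tie-breaking rule.
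\end{abstract}

\section{Introduction}

In an \emph{all-pay} auction the highest bid wins, but every bid is paid. This is the standard model of a contest in which effort cannot be recovered. Agents often enter many contests at once, and their value for one prize depends on which other prizes they win. The resulting game is a combinatorial auction with item bidding, in which each item is sold by its own all-pay auction.

We ask how much social welfare can be lost in the equilibria of this game, as measured by the \emph{price of anarchy}~\cite{KP99}. For subadditive valuations the answer is $2$~\cite{CKST16}. For fractionally subadditive (XOS) valuations, Syrgkanis and Tardos~\cite{ST13} proved an upper bound of $2$. Christodoulou, Sgouritsa and Tang~\cite{CST18} gave the bound $1.82$ for mixed Nash equilibria. The best lower bound was $e/(e-1)$~\cite{CKST16}, which is the exact answer for first-price auctions. We close this gap.

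\subsection{Contribution}

\noindent\emph{Upper bound.}
We show that the price of anarchy is at most $\Gamma\approx1.8003$, even for Bayesian Nash equilibria (Theorem~\ref{thm:upper}). Besides the usual deviation towards an optimal bundle, we use two deviations. In the first, a bidder caps her bid on one item. This shows that she must obtain value from the occasions on which she beats a high competing bid. In the second, she simulates the auction and then bids only for the bundle that she won in the simulation. Together they reduce the problem to an inequality about independent bids on a single item, which we prove with the optimal constant.

\smallskip\noindent\emph{Lower bound.}
We construct mixed Nash equilibria whose inefficiency tends to $\Gamma$ (Theorem~\ref{thm:lower}). So the mixed and the Bayesian price of anarchy coincide, and all-pay auctions are strictly less efficient than first-price auctions for XOS bidders. Most of the revenue from each item comes from a single bidder. She is rarely challenged, but the item is very valuable to her when she is.

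\subsection{Related work}

The price of anarchy of item bidding was introduced by Christodoulou, Kov\'acs and Schapira~\cite{CKS08}. The bound of $2$ in~\cite{ST13} comes from smoothness and also covers coarse correlated equilibria. For those equilibria it is tight~\cite{KST26}, so any improvement must use the independence of the players' bids. For the single-item first-price auction, independence was used to go beyond smoothness by Hoy, Taggart and Wang~\cite{HTW18}, and to find the exact bound by Jin and Lu~\cite{JL22}.

The closest work is~\cite{CST18}. We follow its plan of averaging two lower bounds on the welfare and then optimizing item by item. Our first inequality is theirs, extended to the Bayesian setting by the standard device of sampling the other players' valuations~\cite{ST13}. We do not use their second inequality. Its proof, in the arXiv version, treats the marginal value of an item as independent of the event that the item is won. This need not hold when an opponent's bids on different items are correlated. Our proof allows such correlation, and our lower bound relies on it.

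The idea of bidding a sample of the equilibrium prices is due to Feldman, Fu, Gravin and Lucier~\cite{FFGL13}. Arranging the items in a product structure, so that the relevant counts are deterministic, is an idea from the lower bound of~\cite{CKST16}.

\section{Preliminaries}

There are $n$ bidders and $m$ items. Each valuation $v_k$ is \emph{XOS}, that is, a maximum of finitely many non-negative additive functions, called \emph{clauses}. Bidder $k$ bids $b_{kj}\ge0$ on each item $j$ and pays $\sum_jb_{kj}$. Each item goes to a highest bidder, and ties are broken by an arbitrary rule. Utility is value minus payment.

\smallskip\noindent\emph{Equilibria and price of anarchy.}
In the Bayesian setting the valuations are drawn independently, and each bidder chooses a random bid vector as a function of her own valuation. In a \emph{Bayesian Nash equilibrium} no bidder can increase her expected utility by deviating. A \emph{mixed Nash equilibrium} is the special case of fixed valuations. We write $u_k$ for the expected utility of bidder $k$, $SW$ for the expected welfare in equilibrium, and $OPT<\infty$ for the expected optimal welfare. The price of anarchy is the supremum of $OPT/SW$ over all instances and equilibria.

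Let $p_{kj}=\max_{i\ne k}b_{ij}$. We denote by $G_{kj}$, $F_{kj}$ and $F_j$ the cumulative distribution functions (CDFs) of $b_{kj}$, $p_{kj}$ and $\max_ib_{ij}$. By independence, $F_{kj}=\prod_{i\neq k}G_{ij}$ and $F_j=\prod_iG_{ij}$. The expected revenue from item $j$ is $P_j=\sum_k\int_0^\infty(1-G_{kj})$. We drop the index $j$ when the item is fixed. We write $x_+=\max\{x,0\}$ and $\ln^+x=(\ln x)_+$.

\smallskip\noindent\emph{The constant.}
For parameters $\nu,\theta$, put $\kappa=1+2\nu-(1+\nu)\theta$ and
\[
\Delta(s,z)=\frac{1+\nu}2(\theta-s)^2+z+\nu sz-\kappa s\Big(1+\ln\frac zs\Big)-\Big(\frac\nu z+\frac{1-\nu}2\Big)(z-s)^2 .
\]
Consider the following system in $(\nu,\theta,\alpha,\zeta)$, where $c=\alpha/\zeta$ and $\ell=\ln(\zeta/\alpha)$:
\begin{equation}\label{eq:system}
\begin{aligned}
\kappa(1-\ell)-(1-\zeta)(1+2\nu c)&=0,\\
(1-\nu)(1-\zeta)+\alpha-\kappa c+\nu c^2&=0,\\
\Delta(\alpha,\zeta)&=0,\\
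\alpha\ell\Big(1-\frac{(1-\theta)^2}{2\theta}\Big)+\alpha c(1-\zeta)-\frac{(1-\zeta)^2}2&=0 .
\end{aligned}
\end{equation}
The first two left-hand sides are the partial derivatives of $\Delta$ at $(\alpha,\zeta)$. Define also
\[
\rho=\frac{\kappa-1}\nu,\qquad \tau=\frac{(1+\nu)\theta}{1+2\nu},\qquad \mu=\kappa-\nu=(1+\nu)(1-\theta),\qquad \gamma=\frac{(1+\nu)(1-\theta^2)}2 .
\]
The next proposition is proved in Appendix~\ref{app:constant}.

\begin{proposition}\label{prop:constant}
System~\eqref{eq:system} has exactly one solution within $10^{-5}$, in each coordinate, of
\[
(\nu,\theta,\alpha,\zeta)=(0.329741,\ 0.405650,\ 0.329102,\ 0.345416).
\]
For this solution, $\Delta(s,z)\ge0$ whenever $\tau\le s\le z\le\rho$.
\end{proposition}

We fix this solution and set
\[
\Gamma=\frac1\gamma=\frac{2}{(1+\nu)(1-\theta^2)}\approx1.8003 .
\]
The numerical estimates in Section~\ref{sec:upper} use only
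\begin{equation}\label{eq:ranges}
\begin{gathered}
0.3297<\nu<0.3298,\qquad 0.4056<\theta<0.4057,\qquad 1.1200<\kappa<1.1202,\\
0.3640<\rho<0.3643,\qquad 0.3250<\tau<0.3251 .
\end{gathered}
\end{equation}

\section{The Upper Bound}\label{sec:upper}

We first derive the theorem from three inequalities, which are proved in the subsections that follow. One definition is needed.

\begin{definition}\label{def:rule}
A \emph{rebidding rule} for an item specifies, for each bidder $k$, a non-decreasing function $g_k:[0,\infty)\to[0,1]$ and a number $r_k\ge0$. The number $r_k$ is computed from the bids on the item and from fresh random coins, and it must satisfy
\[
\E[F_k(r_k)\mid\text{the bids}]\ \ge\ \rho+\sup_{0\le y<p_k}g_k(y),
\]
where the empty supremum is $0$. We write $r$ for the value of $r_k$ when $k$ is the winner of the item.
\end{definition}

\begin{theorem}\label{thm:upper}
The Bayesian price of anarchy of simultaneous all-pay auctions with XOS bidders, and hence the mixed price of anarchy, is at most $\Gamma$.
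\end{theorem}

\begin{proof}
For each valuation profile, fix an optimal allocation and a maximizing clause for each of its bundles. Let $o_j$ be the expected weight of item $j$ in the clause of its owner, so that $OPT=\sum_jo_j$. Put $A_j=\sup_{y\ge0}\{o_jF_j(y)-y\}\in[0,o_j]$. For every choice of rebidding rules we will show that
\begin{align}
SW&\ge\sum_j(A_j+P_j),\label{eq:first}\\
(1-\rho)\,SW&\ge\sum_j\Big(P_j+\sum_k\int_0^\infty(1-G_{kj})g_{kj}\,dy-\E[r_j]\Big),\label{eq:second}
\end{align}
where $r_j$ is the winner's rebid on item $j$. Let $\psi(t)=(1+\nu)(1-\max\{t,\theta\})$. We will also show that every item has a rebidding rule with
\begin{equation}\label{eq:item}
\kappa P+\nu\sum_k\int_0^\infty(1-G_k)g_k\,dy-\nu\,\E[r]\ \ge\ \int_0^\infty\psi(F(y))\,dy .
\end{equation}

Multiply \eqref{eq:first} by $\mu$ and \eqref{eq:second} by $\nu$, and add. Since $\mu+\nu(1-\rho)=1$ and $\mu+\nu=\kappa$, inequality~\eqref{eq:item} gives
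\[
SW\ge\sum_j\Big(\mu A_j+\int_0^\infty\psi(F_j(y))\,dy\Big).
\]
The function $\psi$ is non-increasing, with values in $[0,\mu]$ on $[0,1]$. If $o_j>0$, then $F_j(y)\le(A_j+y)/o_j$. So the term of item $j$ is at least
\[
\mu A_j+o_j\int_{A_j/o_j}^1\psi(t)\,dt\ \ge\ o_j\int_0^1\psi(t)\,dt=\gamma o_j .
\]
Terms with $o_j=0$ are non-negative, and hence $SW\ge\gamma\cdot OPT$.
\end{proof}

\subsection{Proof of Inequality (\ref{eq:first})}

Fix numbers $y_j\ge0$. Bidder $k$ draws a fresh sample of the other valuations and computes her bundle in the optimal allocation of the resulting profile. She bids $y_j+\varepsilon$ on each item $j$ of this bundle, and $0$ elsewhere. The sampled profile has the true distribution and is independent of her opponents' actual bids. She therefore wins each such item with probability at least $F_{kj}(y_j)\ge F_j(y_j)$.

Bound her value from below by the maximizing clause, sum over $k$, and let $\varepsilon\to0$. This gives $\sum_ku_k\ge\sum_j(o_jF_j(y_j)-y_j)$. Optimize over the $y_j$ and use $SW=\sum_ku_k+\sum_jP_j$. \qed

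\subsection{Proof of Inequality (\ref{eq:second})}

Let $X_k$ be the random bundle that $k$ wins in equilibrium. Let $\xi_{kj}$ be the weight of $j$ in a maximizing clause for $X_k$, with $\xi_{kj}=0$ for $j\notin X_k$. Then $v_k(X_k)=\sum_j\xi_{kj}$, and $v_k(S)\ge\sum_{j\in S}\xi_{kj}$ for every $S$.

\begin{lemma}\label{lem:cap}
For every bidder $k$, item $j$ and non-decreasing $g:[0,\infty)\to[0,1]$,
\[
\E\Big[\xi_{kj}\sup_{0\le y<p_{kj}}g(y)\Big]\ge\int_0^\infty(1-G_{kj}(y))\,g(y)\,dy .
\]
\end{lemma}

\begin{proof}
Fix $x\ge0$. Let $k$ replace her bid on $j$ by $\min\{b_{kj},x\}$ and then raise all her bids by $\varepsilon$. She keeps every item of $X_k$, except that she may lose $j$ when $p_{kj}>x$. The deviation is not profitable, so letting $\varepsilon\to0$ gives
\[
\E[\xi_{kj}\one(p_{kj}>x)]\ge\E(b_{kj}-x)_+=\int_x^\infty(1-G_{kj})\,dy .
\]
Apply this with $x=\inf\{y:g(y)>u\}$ and integrate over $0<u<\sup g$.
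\end{proof}

Now consider the following deviation. Bidder $k$ simulates the equilibrium with her own valuation and a fresh sample of her opponents, and applies the rebidding rules to the simulated bids. She bids $r_{kj}+\varepsilon$ on each item that she wins in the simulation, and $0$ elsewhere. The simulation has the equilibrium distribution and is independent of her opponents' actual bids. As $\varepsilon\to0$ we obtain
\begin{align*}
u_k&\ge\sum_j\E\big[\xi_{kj}F_{kj}(r_{kj})-\one(j\in X_k)\,r_{kj}\big]\\
&\ge\rho\,\E[v_k(X_k)]+\sum_j\Big(\int_0^\infty(1-G_{kj})g_{kj}\,dy-\E[\one(j\in X_k)\,r_{kj}]\Big).
\end{align*}
The second step uses Definition~\ref{def:rule} and Lemma~\ref{lem:cap}. Sum over $k$ and use $\sum_ku_k=SW-\sum_jP_j$. \qed

\subsection{Proof of Inequality (\ref{eq:item})}

Fix an item. From now on we use only that the bids on it are independent. Let $x(t)=\min\{y\ge0:F(y)\ge t\}$, and put $y_0=x(\tau)$ and $y_1=x(\theta)$. Call bidder $k$ \emph{large} if $F_k(y_0)\ge\rho$, and \emph{small} otherwise. We use the following rebidding rule.
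\begin{itemize}
\item For a large bidder, $g_k=(F_k-\rho)_+$ and $r_k=\max\{p_k,x_k\}$, where $x_k=\min\{y:F_k(y)\ge\rho\}\le y_0$.
\item For a small bidder, $g_k(y)=(F_k(y)-\rho)\one(y\ge y_1)$. If $p_k>y_1$, then $r_k=p_k$. Otherwise $r_k$ is a random point of $[y_0,y_1]$ with $\E[F_k(r_k)\mid\text{the bids}]\ge\rho$. Its distribution is chosen in Lemma~\ref{lem:middle}.
\end{itemize}
This satisfies Definition~\ref{def:rule}. The left-hand side of \eqref{eq:item} equals $\int_0^\infty I(y)\,dy$, where
\[
I(y)=\sum_k(1-G_k(y))(\kappa+\nu g_k(y))-\nu\Pr[r>y].
\]
We have $\psi(F(y))=(1+\nu)(1-F(y))$ for $y\ge y_1$, and $\psi(F(y))=\mu$ for $y<y_1$. So \eqref{eq:item} follows from the next three lemmas.

In their proofs, $N$ is the number of bids above $y$, and $N_\cL$ counts those made by a set $\cL$ of bidders. Given $\cL$, we write
\[
G=\prod_{k\in\cL}G_k,\qquad H=\prod_{k\notin\cL}G_k,\qquad R=\sum_{k\notin\cL}(1-G_k).
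\]
We use repeatedly that $\kappa-\nu\rho=1$, that $2\nu<1$, and that $(1-G_k)F_k$ is the probability that $k$ alone bids above $y$.

\begin{lemma}\label{lem:high}
If $y\ge y_1$, then $I(y)\ge(1+\nu)(1-F(y))$.
\end{lemma}

\begin{proof}
Here $g_k=F_k-\rho$ for all $k$, and $r>y$ implies $N\ge2$. Hence
\[
I(y)\ge\E N+\nu\Pr[N=1]-\nu\Pr[N\ge2]\ge(1+\nu)\Pr[N\ge1].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:low}
If $y<y_0$, then $I(y)\ge\mu$.
\end{lemma}

\begin{proof}
Take $\cL=\{k:F_k(y)\ge\rho\}$ and $t=F(y)=GH<\tau$. Every member of $\cL$ is large, and $r\le y$ when such a bidder alone bids above $y$. Thus
\[
I(y)\ge\kappa R+\E N_\cL+2\nu\Pr[N_\cL=N=1]-\nu\ge\kappa R+(1-G)(1+2\nu H)-\nu .
\]
It remains to prove that
\begin{equation}\label{eq:low}
\kappa R+(1-G)(1+2\nu H)\ge\kappa .
\end{equation}
Since $\kappa=(1+2\nu)(1-\tau)$, the difference of the two sides is $\kappa R+(1+2\nu)(\tau-t)-(1-H)(2\nu+G)$. We have $R\ge1-H$, so \eqref{eq:low} holds if $G\le0.46<\kappa-2\nu$. It also holds if $H=0$.

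Assume then that $G>0.46$ and $t>0$. For $k\notin\cL$, the number $a_k=-\ln G_k=\ln(F_k/t)$ is at most $\ln(1/t)-1$, because $\rho<1/e$. So $1-G_k\ge a_k/(1+a_k)\ge a_k/\ln(1/t)$, which gives $R\ge1-\ln(1/G)/\ln(1/t)$. It therefore suffices to show that
\[
\ln(1/t)\,(1-G)(1+2\nu t/G)\ge\kappa\ln(1/G).
\]
The left-hand side decreases in $t$, because $t(\ln(1/t)-1)\le e^{-2}$ and $2\nu/G<2$. So we may take $t=\tau$. As $\ln(1/\tau)>\kappa$ and $2\nu\tau>0.214$, it is enough that
\[
(1-G)(1+0.214/G)+\ln G\ge0\qquad(0.46\le G\le1).
\]
The derivative of this function is $(G-G^2-0.214)/G^2$, so on this interval it first increases and then decreases. Its values at the endpoints are $0.014\ldots$ and $0$.
\end{proof}

\begin{lemma}\label{lem:middle}
The rebids of the small bidders can be chosen so that $\int_{y_0}^{y_1}(I(y)-\mu)\,dy\ge0$.
\end{lemma}

\begin{proof}
If $y_0=y_1$, there are no small bidders and nothing to prove. Otherwise $t_0=F(y_0)$ lies in $[\tau,\theta)$. Let $\cL$ be the set of large bidders.

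\smallskip\noindent\emph{Step 1: ranks.}
To deal with atoms, attach to each bid an independent label $U_k$, uniform on $[0,1]$ for large bidders and on $[1,2]$ for small ones. Order the pairs $(b_k,U_k)$ lexicographically. The \emph{rank} of $k$ is the value at $(b_k,U_k)$ of the CDF of the maximum pair. The labels are used only in the analysis.

The ranks are independent, and the top rank is uniform on $[0,1]$. Write the CDF of the rank of $k$ as $e^{-a_k(t)}$. Then each $a_k$ is non-increasing and $\sum_ka_k(t)=\ln(1/t)$, so each $a_k$ is Lipschitz on $[t_0,1]$. For $y\ge y_0$, the event $b_k\le y$ almost surely coincides with the event that the rank of $k$ is at most $F(y)$.

We now regard $G,H,R$ as functions of $t=F(y)$, extended to all $t\in[t_0,\theta]$ by means of the ranks. With $a=\sum_{k\notin\cL}a_k$ we have $H=e^{-a}$, $G=te^a$ and $F_k=te^{a_k}$. For small $k$ and $t\ge t_0$,
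\begin{equation}\label{eq:small}
e^{a_k(t)}\le\rho/\tau<1.121,\qquad \tfrac\kappa2a_k(t)\le0.064 .
\end{equation}

Let $\cE$ be the event that the top rank belongs to a small bidder and no large bidder has rank above $\theta$. Let $\cE_2\subseteq\cE$ be the event that, in addition, at least two ranks exceed $\theta$. Put $\chi=\theta(e^{a(\theta)}-1-a(\theta))$. Then
\[
\Pr[\cE_2]=G(\theta)\Big(1-H(\theta)-H(\theta)\sum_{k\notin\cL}(e^{a_k(\theta)}-1)\Big)\le\chi .
\]
For any $s\in[t_0,\theta]$, we split according to whether the top rank lies in $[0,s]$, $(s,\theta]$ or $(\theta,1]$. Integration by parts gives
\begin{equation}\label{eq:Pi}
\Pr[\cE]\le s+\int_s^\theta G\,dH+G(\theta)(1-H(\theta))=\Pi+\chi,\qquad \Pi:=s+sa(s)+\int_s^\theta a\,dt .
\end{equation}

Let $y\in[y_0,y_1)$ and suppose that $r>y$. If the winner is large, then $N_\cL\ge1$ and $N\ge2$. If the winner is small, the top rank belongs to a small bidder. Then either $\cE$ holds, or some large bidder has rank above $\theta$, in which case again $N_\cL\ge1$ and $N\ge2$. With $\pi(y)=\Pr[\cE,\text{ the winner is small},\ r>y]$, we get
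\begin{align*}
I(y)-\mu&\ge\kappa R+\E N_\cL+\nu\Pr[N_\cL=N=1]-\nu\Pr[N_\cL\ge1,N\ge2]-\nu\pi(y)-\mu\\
&\ge\Lambda(F(y))-\nu\pi(y),
\end{align*}
where $\Lambda=\kappa R+(1-G)(1-\nu+2\nu H)-\mu$. Our goal is thus
\begin{equation}\label{eq:goal}
\int_{y_0}^{y_1}\Lambda(F(y))\,dy\ge\nu\int_{y_0}^{y_1}\pi(y)\,dy .
\end{equation}

\smallskip\noindent\emph{Step 2: properties of $\Lambda$ on $[t_0,\theta]$.}
Put $f(t,a)=\kappa a-2\nu(1-e^{-a})-(1-\nu)t(e^a-1)$. Expanding, and using $1-e^{-u}\ge u-u^2/2$,
\begin{equation}\label{eq:Lambda}
\Lambda(t)\ge(1+\nu)(\theta-t)+f(t,a(t))-\frac\kappa2\sum_{k\notin\cL}a_k(t)^2 .
\end{equation}
The function $\partial_af$ is concave in $a$, so its minimum over $0\le a\le\ln(1/t)$ is attained at an endpoint. On this range we get
\begin{equation}\label{eq:slope}
\partial_af\ge\kappa-1+\nu-2\nu t\ge\begin{cases}0.209&\text{if }t\le\rho,\\0.182&\text{if }t\le\theta.\end{cases}
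\end{equation}

Next, the function $u\mapsto\big(f(\theta,u)-\nu\theta(e^u-1-u)\big)/u$ is concave. Its values at $u=0$ and $u=\ln(1/\theta)$ are
\[
\kappa-2\nu-(1-\nu)\theta>0.18\qquad\text{and}\qquad\kappa+\nu\theta-\frac{(1+2\nu)(1-\theta)}{\ln(1/\theta)}>0.16 .
\]
Take $u=\min\{a(t),\ln(1/\theta)\}$, which is at least $a(\theta)$. Since $f$ decreases in $t$, \eqref{eq:slope} gives $f(t,a(t))-\nu\chi\ge0.16u+0.182(a(t)-u)\ge0.16a(t)$. Together with \eqref{eq:small} and \eqref{eq:Lambda}, this yields
\begin{equation}\label{eq:crude}
\Lambda(t)-\nu\chi\ge(1+\nu)(\theta-t)+0.096\,a(t)\ge0 .
\end{equation}

Finally, the numbers $-ta_k'(t)$ are non-negative and sum to $1$. With these weights, $-\Lambda'$ is an average of the following quantities:
\[
\frac{1-\nu+2\nu H}H\quad(k\text{ large}),\qquad\qquad\frac{\kappa e^{-a_k}-2\nu(H-t)}t\quad(k\text{ small}).
\]
Both are at least $1+\nu$. For the second, use $\kappa\tau/\rho-2\nu>(1-\nu)\theta$. Hence
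\begin{equation}\label{eq:mono}
\Lambda'\le-(1+\nu)\quad\text{almost everywhere.}
\end{equation}

\smallskip\noindent\emph{Step 3: the rebids.}
Among all random variables $T\in[\tau,\theta]$ with mean $\rho$, choose one that minimizes $X=\E[x(T)]-y_0$. The minimum exists because $x$ is lower semicontinuous. The \emph{default} rebid is $x(T)$. It is admissible, since $F_k(x(T))\ge T$.

On $\cE\setminus\cE_2$ the second highest bid is at most $y_1$. So if $X=0$, the default gives $\pi(y)\le\chi$, and \eqref{eq:goal} follows from \eqref{eq:crude}.

Assume that $X>0$. The number $X$ is the value at $\rho$ of the convex envelope of $x-y_0$ on $[\tau,\theta]$. A supporting line at $\rho$ gives $\lambda>0$ and $s<\rho$ such that
\begin{equation}\label{eq:line}
x(t)-y_0\ge\lambda(t-s)\quad\text{on }[\tau,\theta],\qquad X=\lambda d,\quad d:=\rho-s .
\end{equation}
Since $x(t_0)=y_0$, we have $s\ge t_0$. We use this $s$ in \eqref{eq:Pi}. Note that $\nu d<0.013$.

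Let $M$ be the measure with density $5.25/u$ on $[s,\rho]$ and constant density on $[0.39,\theta]$, where the constant is chosen to make the barycenter of $M$ equal to $\rho$. The first part has mass at most $0.6$, and its moment about $\rho$ is at most $0.0121$ in absolute value. So the second part has mass at most $0.362$. Thus the total mass $|M|$ is below $1$, and the density is below $24$ everywhere. Put $q(u)=M((u,\infty))$.

For small $k$, let
\[
\sigma_k=\begin{cases}\tau a_k(s)&\text{if }a(s)\le0.4,\\0&\text{otherwise,}\end{cases}\qquad\qquad\sigma=\sum_{k\notin\cL}\sigma_k .
\]
The events $\{b_k>y_0\ge p_k\}$ are disjoint and lie in $\cE\setminus\cE_2$. The $k$th one has probability $t_0(e^{a_k(t_0)}-1)\ge\sigma_k$. Use the coins to select a part of it of probability $\sigma_k|M|$. On this part, bidder $k$ draws $Q$ from $M/|M|$ and rebids $\min\{y\ge y_0:F_k(y)\ge Q\}$. This is admissible because $\E Q=\rho$ and $Q\le\theta$. In all other cases with $p_k\le y_1$, she uses the default.

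By \eqref{eq:Pi}, $\Pr[\cE_2]\le\chi$ and $X\le y_1-y_0$, we have
\[
\int_{y_0}^{y_1}\pi(y)\,dy\le\chi(y_1-y_0)+(\Pi-\sigma|M|)X+\sum_{k\notin\cL}\sigma_k\int_{y_0}^{y_1}q(F_k(y))\,dy .
\]
Define $W(t)=\Lambda(t)-\nu\chi-\nu\sum_{k\notin\cL}\sigma_kq(te^{a_k(t)})$. By \eqref{eq:small} and \eqref{eq:mono},
\[
W'\le-(1+\nu)+\nu\cdot0.4\tau\cdot24\cdot1.121<0 .
\]
Also $W(\theta)\ge0$ by \eqref{eq:crude}. From \eqref{eq:line} we get $F(y)\le s+(y-y_0)/\lambda$ on $[y_0,y_1)$, and $y_1-y_0\ge\lambda(\theta-s)$. Hence $\int_{y_0}^{y_1}W(F(y))\,dy\ge\lambda\int_s^\theta W(t)\,dt$. Since $\int_s^\theta q=|M|d$, inequality \eqref{eq:goal} follows once we show that
\[
\Psi:=\int_s^\theta\Big(\Lambda(t)-\nu\chi+\nu\sum_{k\notin\cL}\sigma_k\big(q(t)-q(te^{a_k(t)})\big)\Big)dt-\nu d\,\Pi\ \ge\ 0 .
\]

\smallskip\noindent\emph{Step 4: comparison with $\Delta$.}
Direct integration shows that, for $s\le z\le\rho$,
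\begin{equation}\label{eq:Delta}
\Delta(s,z)=\int_s^\theta\Big((1+\nu)(\theta-t)+f\big(t,\ln^+(z/t)\big)\Big)dt-\nu dz .
\end{equation}

\emph{Case 1: $a(s)>0.4$.} Here $a(t)\ge a(s)-\ln(t/s)$ and $(\theta-s)/(2s)<0.125$. Thus $\int_s^\theta a\ge0.6875\,(\theta-s)a(s)$. By \eqref{eq:crude} and \eqref{eq:Delta},
\[
\Psi\ge\Delta(s,s)+0.083\int_s^\theta a\,dt-\nu ds\,a(s)\ge\Delta(s,s)+a(s)\big(0.057(\theta-s)-\nu s(\rho-s)\big).
\]
The last bracket is positive at $s=\tau$ and increases with $s$. Moreover $\Delta(s,s)\ge0$ by Proposition~\ref{prop:constant}.

\emph{Case 2: $a(s)\le0.4$.} Let $z=\min\{se^{a(s)},\rho\}$ and $D(t)=a(t)-\ln^+(z/t)$. Since $G=te^a$ is non-decreasing, $D\ge0$ on $[s,\theta]$. By \eqref{eq:Pi}, $\Pi=z+sD(s)+\int_s^\theta D$.

For $t\ge s$ we have $\sigma_k\ge\tau a_k(t)$. As $5.25\,\nu\tau>\kappa/2$, the definition of $M$ gives
\[
\nu\sigma_k\big(q(t)-q(te^{a_k})\big)\ge\frac\kappa2\,a_k\min\{a_k,\ln^+(\rho/t)\}.
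\]
By \eqref{eq:small}, this cancels the last term of \eqref{eq:Lambda} up to an error of at most
\[
0.064\sum_{k\notin\cL}\big(a_k-\ln^+(\rho/t)\big)_+\le0.064\,D(t).
\]
Now \eqref{eq:slope}, \eqref{eq:Delta} and $\nu d<0.013$ yield
\[
\Psi\ge\Delta(s,z)+\Big(0.132\int_s^\rho D\,dt-\nu ds\,D(s)\Big)+\Big(0.105\int_\rho^\theta D\,dt-\nu\chi(\theta-s)\Big).
\]
The first term is non-negative by Proposition~\ref{prop:constant}. For the second, suppose that $D(s)>0$. Then $z=\rho$, so $D(t)=\ln(G(t)/\rho)\ge D(s)$ on $[s,\rho]$, and $\nu s<0.121$ shows that the term is non-negative. For the third, $D=a\ge a(\theta)$ on $[\rho,\theta]$, and $a(\theta)\le0.4$ implies $\chi\le0.094\,a(\theta)$. So this term is at least $(0.0043-0.0026)\,a(\theta)\ge0$.
\end{proof}

\section{The Lower Bound}

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is a complete-information instance with XOS bidders, and a strategy profile that is a mixed Nash equilibrium under every tie-breaking rule, such that $OPT/SW\ge\Gamma-\varepsilon$. Consequently, the mixed and the Bayesian price of anarchy both equal $\Gamma$.
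\end{theorem}

We describe the instance, reduce the equilibrium property to two inequalities, verify them, and compute the welfare.

\subsection{The instance}

There are $n=N+1\ge3$ bidders. Each item has one \emph{leader}, and the other $N$ bidders are its \emph{followers}.

\smallskip\noindent\emph{Bid distributions.}
Given rationals $z\in(0,1)$ and $0<c_0\le c_1<1$, and a small $\eta>0$, put
\[
x_1=\eta,\qquad x_2=x_1+z(c_1^{N-1}-c_0^{N-1}),\qquad x_3=x_2+1-zc_1^{N-1}.
\]
We call $[0,x_1]$, $(x_1,x_2]$ and $(x_2,x_3]$ the first, second and third \emph{piece}. The leader's bid has CDF $G$ and each follower's bid has CDF $C$, defined as follows.
\begin{itemize}
\item On $[0,x_2]$ we set $G=z$. The function $C^{N-1}$ is linear on each of the first two pieces, with $C(0)=0$, $C(x_1)=c_0$ and $C(x_2)=c_1$.
\item On $[x_2,x_3]$, both $C^N$ and $GC^{N-1}$ are linear and reach $1$ at $x_3$.
\end{itemize}
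On the third piece, the logarithmic derivative of $GC^{N-1}$ is at least $1$, while that of $C^{N-1}$ is $O(1-c_1)$. So $G$ is a CDF when $c_1$ is close to $1$.

For a bidder whose highest opposing bid is $p$, let $w(p)$ be the length of the piece containing $p$, divided by the probability that $p$ falls in that piece. For a follower, $w=1$ on the second and third pieces, and $w=O(\eta)$ on the first. The CDF of $p$ is continuous. For a follower it is linear on every piece. For the leader it is convex on the first two pieces and linear on the third. Hence, for every bidder,
\begin{equation}\label{eq:price}
\E[w(p)\one(p<x)]\le x\quad\text{for all }x\ge0,\text{ with equality on the support of her bid.}
\end{equation}

There are two kinds of items. For \emph{contested} items, $z$ is close to $\zeta$, and $A:=zc_0^{N-1}$ is close to $\alpha$. For \emph{plain} items, $c_0=c_1$, and the parameter $z$ is replaced by a rational $\theta'$ close to $\theta$. From now on, $z$ and $c_0$ refer to contested items.

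\smallskip\noindent\emph{Items and strategies.}
Let $L$ be a large common multiple of the denominators of $z,\theta',c_0,c_1$. For each bidder $i$ and each tuple $(\pi_1,\ldots,\pi_n)$ of permutations of $[L]$, create $m_1$ contested and $m_2$ plain items with leader $i$. The ratio $\omega=m_2/m_1$ will be close to $\alpha\ell/\theta$.

Bidder $k$ draws a uniform \emph{state} $s_k\in[L]$. On an item with tuple $(\pi_1,\ldots,\pi_n)$, her \emph{cell} is $\pi_k(s_k)$. She bids the $u$-quantile of her distribution, $G$ or $C$, where $u$ is drawn uniformly from $((\pi_k(s_k)-1)/L,\pi_k(s_k)/L]$, independently for each item. The bids on each item then have the distributions above. The piece containing $p_{kj}$ is determined by $s_{-k}$, so we may write $w_j^s=w(p_{kj})$ when bidder $k$ is fixed.

\smallskip\noindent\emph{Valuations.}
Fix bidder $k$. For each state profile $s\in[L]^n$ she has a clause $\xi^s$, defined as follows.
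\begin{itemize}
\item $\xi^s_j=1$ if $j$ is contested, $k$ is a follower, $p_{kj}$ lies in the first piece, and the cell of $k$ is strictly above those of all other followers. In this case she wins $j$ almost surely.
\item Otherwise, $\xi_j^s=w_j^s$ if she wins $j$ with positive probability given $s$, and $\xi_j^s=0$ if not.
\end{itemize}
She has one more clause, which gives weight $1$ to each item in the set $O_k$ of items led by bidder $k+1 \pmod n$, and weight $0$ to the rest. Her valuation is the maximum of all these clauses. In particular, $OPT$ is at least the number of items.

\subsection{A sufficient condition for equilibrium}

Let $\beta=\sum_j(\xi_j^s-w_j^s)_+$. By symmetry, $\beta$ depends on neither $s$ nor $k$.

\begin{lemma}\label{lem:certificate}
Suppose that, for every bidder $k$ and all state profiles $s,s'$,
\begin{equation}\label{eq:certificate}
\sum_j(\xi_j^{s'}-w_j^s)_+\le\beta\qquad\text{and}\qquad\sum_{j\in O_k}(1-w_j^s)_+\le\beta .
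\end{equation}
Then the strategies form a mixed Nash equilibrium in which every bidder has utility $\beta$.
\end{lemma}

\begin{proof}
Ties have probability zero, even after a deviation, because each $p_{kj}$ is atomless. By \eqref{eq:certificate}, $v_k(S)\le\beta+\sum_{j\in S}w_j^s$ for all $S$ and $s$. Apply this with the realized $s$. By \eqref{eq:price}, any bid vector $(x_j)$ gives utility at most
\[
\beta+\sum_j\big(\E[w_j^s\one(p_{kj}<x_j)]-x_j\big)\le\beta .
\]
Under the prescribed strategy, $k$ almost surely wins every item with $\xi_j^s>w_j^s$, and every item that she wins has $\xi_j^s\ge w_j^s$. So the clause $\xi^s$ gives her bundle $X_k$ the value $\beta+\sum_{j\in X_k}w_j^s$. By the equality case of \eqref{eq:price}, her utility is $\beta$.
\end{proof}

\subsection{Proof of Inequalities (\ref{eq:certificate})}

Divide all sums over items by $m_1(L!)^n$, the number of contested items per leader. Let $T=\{i\ne k:s_i'\ne s_i\}$ and $t=|T|$. If $t=0$, the first inequality of \eqref{eq:certificate} is an equality.

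In general, consider an item with a uniformly random tuple of permutations. The pairs of cells $(\pi_i(s_i),\pi_i(s_i'))$ are independent across bidders. For $i\in T$, the pair is a uniform pair of distinct cells. So the first sum in \eqref{eq:certificate} depends only on $t$. As $L\to\infty$, its average term converges to the expectation in which the bids of $T$ are resampled independently and the other opposing bids are kept. We write $p$ and $p'$ for the highest opposing bids under $s$ and $s'$.

With $N,z,c_0,\theta',\omega$ fixed, first let $L\to\infty$, and then let $\eta\to0$ and $c_1\to1$. Denote the limit of the first sum by $E(t)$, so that $\beta\to E(0)$. Put $b=t/N$, $h=c_0^N$ and
\[
J(t)=c_0^{t+1}+N\int_{c_0}^1u^t\,du .
\]

\begin{lemma}\label{lem:E}
With $B=(1-z)h(z-A)/(1-h)$,
\[
E(t)=A\big((1-b)J(t)+bzJ(t-1)\big)+B(1-h^b)+\frac b2\big((1-z)^2+\omega(1-\theta')^2\big).
\]
\end{lemma}

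\begin{proof}
First let $k$ be a follower. In the limit, a contested item contributes $1$ if she wins under $s'$ and $p$ lies in the first piece, and it contributes $0$ otherwise. If the leader is not in $T$, we condition on her quantile $u$ under $s'$ and find that this event has probability
\[
zc_0^t\int_0^1u^t\min\{u,c_0\}^{N-1-t}\,du=\frac{AJ(t)}N .
\]
There are $N-t$ such leaders. For each of the $t$ leaders in $T$, only $t-1$ followers are resampled, and the leader must bid $0$ twice. The probability is then $zAJ(t-1)/N$. Plain items contribute nothing in the limit, since her weight on them is $O(\eta)$ unless she bids in the third piece.

Now let $k$ be the leader. Her weight $w$ tends to $0$ on the first piece, to $(z-A)/(1-h)$ on the second, and to infinity on the third. The second piece contributes when she bids positively under $s'$, $p'$ is in the second piece, and $p$ is in the first. This has limiting probability $(1-z)h(1-c_0^t)$, which gives the term $B(1-h^b)$.

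It remains to treat the event that she wins under $s'$ with $p'$ in the third piece. Her expected weight on this event is $\E(b_{kj}-x_2)_+$. This tends to $(1-z)^2/2$ for a contested item and to $(1-\theta')^2/2$ for a plain one. Given the event, with probability tending to $1$ exactly one follower bids in the third piece, and this follower is uniformly distributed. If he is not in $T$, then $p$ is also in the third piece and the contribution is zero. If he is in $T$, which has probability $b$, then with probability tending to $1$ the price $p$ lies in a lower piece, where $w$ is bounded. This gives the last term.
\end{proof}

\begin{lemma}\label{lem:chord}
If $z<0.35$ and $\ell':=\ln(1/h)<0.06$, then $E(t)\le(1-b)E(0)+bE(N)$.
\end{lemma}

\begin{proof}
Since $J(N-1)=1$, the difference $E(t)-(1-b)E(0)-bE(N)$ equals
\[
A(1-b)\big(J(t)-J(0)\big)+Abz\big(J(t-1)-1\big)+B\big(1-h^b-b(1-h)\big).
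\]
The function $1-h^b$ is concave in $b$, with second derivative at least $-\ell'^2$. For $t\ge1$ we therefore have
\begin{gather*}
J(0)-J(t)\ge c_0(1-h^b)\ge bh(1-h),\qquad 0\le1-h^b-b(1-h)\le b(1-b)\ell'^2/2,\\
J(t-1)-1\le(1-h^{1-b})\big(1+N(1-c_0)\big)\le(1-b)\ell'(1+\ell').
\end{gather*}
Also $B\le zh\le A$, because $z-A\le z(1-h)$. So the difference is at most
\[
Ab(1-b)\big(-h(1-h)+z\ell'(1+\ell')+\ell'^2/2\big)\le Ab(1-b)\ell'\,(-0.91+0.38+0.03)\le0 .\qedhere
\]
\end{proof}

The second sum in \eqref{eq:certificate} tends to $A+\omega\theta'$. By Lemma~\ref{lem:chord}, it suffices to arrange the strict inequalities
\begin{equation}\label{eq:strict}
E(0)>A+\omega\theta'\qquad\text{and}\qquad E(0)>E(N).
\end{equation}
Indeed, \eqref{eq:certificate} then holds for small $\eta$, for $c_1$ close to $1$, and for large $L$.

As $N\to\infty$ with $A$ and $z$ fixed, we have $h\to A/z$ and $E(0)\to A(1+\ln(z/A))$. The two conditions in \eqref{eq:strict} become
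\[
A\ln\frac zA>\omega\theta',\qquad A\ln\frac zA+\frac{A^2(1-z)}z-\frac{(1-z)^2}2>\frac{\omega(1-\theta')^2}2 .
\]
At $(A,z,\theta',\omega)=(\alpha,\zeta,\theta,\alpha\ell/\theta)$ both hold with equality, the second by the last equation of \eqref{eq:system}. Both left-hand sides are strictly increasing in $z$ for $A\le z<1$. So \eqref{eq:strict} holds for large $N$ and suitable rational $z,c_0,\theta',\omega$, with $(A,z,\theta',\omega)$ arbitrarily close to this point. The hypotheses of Lemma~\ref{lem:chord} also hold there, since $\zeta<0.346$ and $\ell<0.049$. \qed

\subsection{The social welfare}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:certificate} and the previous subsection, the profile is an equilibrium. We compute its welfare in the limit, where $\omega=\alpha\ell/\theta$, keeping the same normalization.

Each bidder has utility $\alpha(1+\ell)$. On a contested item the leader pays $(1-\zeta)(\zeta-\alpha)+(1-\zeta)^2/2$ in expectation, and the followers together pay $\int_\alpha^\zeta\ln(\zeta/t)\,dt=\zeta-\alpha-\alpha\ell$. A plain item raises $(1-\theta)^2/2$. There are $1+\omega$ items per bidder. So the welfare per item tends to
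\[
\frac{V+\omega(1-\theta)^2/2}{1+\omega},\qquad\text{where } V=\zeta+(1-\zeta)(\zeta-\alpha)+\frac{(1-\zeta)^2}2 .
\]
Expanding the definitions gives the identity
\[
\gamma+\Delta(\alpha,\zeta)=V-\kappa\alpha\ell+\nu\Big(\frac{(1-\zeta)^2}2-\alpha c(1-\zeta)\Big).
\]
By the last two equations of \eqref{eq:system}, this reads $\gamma=V-\mu\omega\theta-\nu\omega(1-\theta)^2/2$. We also have $\gamma=\mu\theta+(1+\nu)(1-\theta)^2/2$. Adding $\omega$ times this equation to the previous one gives
\[
(1+\omega)\gamma=V+\omega(1-\theta)^2/2 .
\]
So the welfare per item tends to $\gamma$, while the optimal welfare per item is at least $1$. Together with Theorem~\ref{thm:upper}, this proves the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CKS08}
G.~Christodoulou, A.~Kov\'acs, and M.~Schapira.
\newblock Bayesian combinatorial auctions.
\newblock In {\em ICALP}, 2008.

\bibitem{CKST16}
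G.~Christodoulou, A.~Kov\'acs, A.~Sgouritsa, and B.~Tang.
\newblock Tight bounds for the price of anarchy of simultaneous first-price auctions.
\newblock {\em ACM Transactions on Economics and Computation}, 4(2), 2016. arXiv:1312.2371.

\bibitem{CST18}
G.~Christodoulou, A.~Sgouritsa, and B.~Tang.
\newblock On the efficiency of all-pay mechanisms.
\newblock {\em Algorithmica}, 80(4):1115--1145, 2018. arXiv:1508.01130.

\bibitem{FFGL13}
M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier.
\newblock Simultaneous auctions are (almost) efficient.
\newblock In {\em STOC}, 2013.

\bibitem{HTW18}
D.~Hoy, S.~Taggart, and Z.~Wang.
\newblock An improved welfare guarantee for first price auctions.
\newblock arXiv:1803.06707, 2018.

\bibitem{JL22}
Y.~Jin and P.~Lu.
\newblock First price auction is $1-1/e^2$ efficient.
\newblock In {\em FOCS}, 2022. arXiv:2207.01761.

\bibitem{KP99}
E.~Koutsoupias and C.~Papadimitriou.
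\newblock Worst-case equilibria.
\newblock In {\em STACS}, 1999.

\bibitem{KST26}
T.~Kroll, G.~Sch\"afer, and A.~Tsikiridis.
\newblock Tight liquid welfare guarantees for auctions with budgets.
\newblock arXiv:2609.39532, 2026.

\bibitem{ST13}
V.~Syrgkanis and \'E.~Tardos.
\newblock Composable and efficient mechanisms.
\newblock In {\em STOC}, 2013.

\end{thebibliography}

\appendix
\section{Proof of Proposition \ref{prop:constant}}\label{app:constant}

Let $\Phi(x)$ be the vector of left-hand sides of \eqref{eq:system}, as a function of $x=(\nu,\theta,\alpha,\zeta)$. Let $\hat x$ be the point in the statement, and let $K$ be the cube of radius $10^{-5}$ around it. All norms are maximum norms. At $\hat x$ we have $\kappa=1.12007256\ldots$, $c=0.95276999\ldots$ and $\ell=0.04838175\ldots$, and substitution gives $\|\Phi(\hat x)\|<10^{-6}$.

The Jacobian of $\Phi$ at $\hat x$ agrees entrywise, to within $0.006$, with
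\[
Y=\begin{pmatrix}
0.27&-1.27&2.15&-0.42\\
-1.27&1.27&-0.42&0.69\\
-0.43&0.56&0&0\\
0&0.04&0.71&0.28
\end{pmatrix},\qquad\text{and}\quad\|Y^{-1}\|<6 .
\]
All second partial derivatives of $\Phi$ are below $50$ in absolute value on $K$. So throughout $K$ the Jacobian is within $0.01$ of $Y$ in each entry. The map $x\mapsto x-Y^{-1}\Phi(x)$ therefore has Lipschitz constant at most $6\cdot4\cdot0.01=0.24$ on $K$. It moves $\hat x$ by less than $6\cdot10^{-6}$, so it maps $K$ into itself. Its unique fixed point is the required solution. The bounds \eqref{eq:ranges} follow.

Now consider the triangle $\tau\le s\le z\le\rho$, which contains $(\alpha,\zeta)$. On it, $s/z\in[0.892,1]$, and the quantity $u=(\kappa-2\nu s/z)/z$ lies in $[1.26,1.65]$. Hence
\[
\Delta_{ss}=\frac\kappa s-\frac{2\nu(1-z)}z>1.8,\qquad|\Delta_{sz}|=|1-u|\le0.65,\qquad\Delta_{zz}=\frac{su}z-(1-\nu)>0.45 .
\]
Since $1.8\cdot0.45>0.65^2$, the function $\Delta$ is convex on the triangle. By the first three equations of \eqref{eq:system}, it vanishes at $(\alpha,\zeta)$ together with its gradient. It is therefore non-negative on the triangle. \qed

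\end{document}
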